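\documentclass[12pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb, amsmath}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}

\title{The discrete X-ray transform in higher dimensions and in quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The discrete X-ray transform maps a finite subset of $\mathbb{R}^d$ to the numbers of its points on the lines of $m$ prescribed directions. We estimate the size of the smallest sets that this transform fails to determine. For arbitrary rational directions we prove that such a set has at least $c_d\,b$ points, where $b$ is the number of bases of $\mathbb{R}^d$ formed by the directions. For directions in general position this gives $c_d\,m^d$ points, where the previously available order was $m^{\max(2,\,d-1)}$. Consequently any $C_d\,n^{1/d}$ rational directions in general position determine every $n$-point set. The same bounds hold, with arbitrary directions, for subsets of any finitely generated subgroup of $\mathbb{R}^d$, and hence in every quasicrystal of finite local complexity. An example shows that the exponent $d$ in our general bound cannot be raised above $d+1$; this last gap remains open. The main tool is an estimate for the partial derivatives of a form with many rational linear factors, which we call the Dominant Corner Theorem.
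\end{abstract}

\section{Introduction}

The discrete X-ray of a finite set $F\subset\mathbb{R}^d$ in a given direction records how many points of $F$ lie on each line of that direction. Two disjoint nonempty sets with equal X-rays in several directions form a \emph{switching component} for these directions. A set is not determined by its X-rays exactly when it contains one half of a switching component. Thus the size of the smallest switching component tells us how many points can always be recovered from the data.

The question comes from the imaging of crystals and quasicrystals. There one counts atoms along a few families of parallel lines and tries to recover their positions (see \cite{Baake, Gardner, GG}). The atoms lie in a lattice, or in a finitely generated group of higher rank, and the number of exposures has to be small. It is therefore natural to ask how much this arithmetic structure helps.

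Without such structure the answer is classical. R\'enyi \cite{Renyi} and Heppes \cite{Heppes} showed that an $n$-point set is determined by any $n+1$ directions. The two sets of alternate vertices of a regular $2n$-gon show that $n$ directions may not suffice. Further results in the real plane can be found in \cite{BL, MPS}.

For subsets of $\mathbb{Z}^d$, Alpers and Larman \cite{AL} constructed switching components with $O(m^{d+1+\varepsilon})$ points for suitable sets of $m$ spanning directions. The known lower bounds stayed linear in $m$ until the recent work of Alpers \cite{Alpers}, who proved that each half has at least $m^2/9-O(m\log m)$ points. His proof projects the sets to the plane, so the bound is the same in every dimension. He also observed that spanning alone cannot force more than $m^{3+\varepsilon}$ points, because all but $d-2$ of the directions may lie in one plane.

These results leave two questions. The first concerns directions that use all $d$ dimensions, for instance directions in general position. Here there is an elementary lower bound of order $m^{d-1}$, valid for all real directions (see Section \ref{sec-remarks}). For $d\ge3$ the planar estimate does not improve this order, so it was not known whether the lattice structure gives any gain. The second question is whether there is a gain in quasicrystals, where the directions are not rational.

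In this article we answer both questions affirmatively. Let $b(U)$ be the number of linearly independent $d$-element subsets of a set $U$ of directions. We prove that each half of a switching component for $U$ has at least $c\,b(U)$ points. The constant depends only on $d$ and on a finitely generated field over which the directions are defined, and not on the heights of the directions. In general position the bound has order $m^d$. For rational directions in $\mathbb{R}^3$ it exceeds $m^3/100$ when $m$ is large. We do not determine the exact exponent, which is unknown even in the plane.

The closest earlier work is \cite{Alpers}, and we use its plan. One passes to the first nonzero moment form (cf.\ also \cite{AT}), distributes its linear factors among residue classes, and finds a coefficient that dominates in a $p$-adic valuation. In \cite{Alpers} this is done for binary forms over $\mathbb{Q}$. Two steps are new here. We balance an arbitrary configuration in any dimension, at the cost of a constant factor in the number of bases. We also locate the dominant coefficient by a division argument, whose error in each variable depends only on the number of factors assigned to that variable, and not on the degree of the form. The second step is what removes all logarithms from the bound $c\,b(U)$.

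The text is arranged as follows. Section \ref{sec-val} contains the algebraic tools and ends with the Dominant Corner Theorem. In Section \ref{sec-xray} we prove the lower bounds and the resulting uniqueness theorem. Section \ref{sec-quasi} extends them to quasicrystals and to piecewise constant images. In Section \ref{sec-ex} two examples show the limits of possible improvements. Section \ref{sec-remarks} collects further remarks, and Section \ref{sec-sum} is a summary. One counting argument is postponed to the Appendix.

\section{Valuations and Partial Derivatives}\label{sec-val}

The goal of this section is to show that a form which vanishes on many rational hyperplanes has many linearly independent derivatives. In this respect it behaves like a monomial with large exponents.

Throughout the paper $d\ge2$. A \emph{direction} is a one-dimensional subspace of $\mathbb{R}^d$, and $U$ is a set of $m$ distinct directions that span $\mathbb{R}^d$. A \emph{basis} of $U$ is a linearly independent subset with $d$ elements, and $b(U)$ is the number of bases. The set $U$ is in \emph{general position} if $b(U)=\binom{m}{d}$. For a subfield $K\subset\mathbb{R}$, a direction is \emph{$K$-rational} if it is spanned by a vector of $K^d$.

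\subsection{Valuations}

A valuation on a field $K$ is a map $v:K\to\mathbb{R}\cup\{\infty\}$ such that $v(x)=\infty$ only for $x=0$, and
\[
v(xy)=v(x)+v(y),\qquad v(x+y)\ge\min\{v(x),v(y)\}.
\]
A finite sum in which exactly one term has the least valuation is nonzero.

\begin{definition}
A valuation $v$ on a field $K\subset\mathbb{R}$ is admissible if $v(K\setminus\{0\})=\mathbb{Z}$ and its residue field is finite.
\end{definition}

For an admissible valuation we write $\mathcal{O}=\{x\in K: v(x)\ge0\}$ and fix $\pi\in K$ with $v(\pi)=1$. The residue field $\mathcal{O}/\pi\mathcal{O}$ has $Q$ elements and characteristic $p$, and we put $e=v(p)$. The basic example is the $2$-adic valuation of $\mathbb{Q}$, for which $Q=p=2$ and $e=1$.

Let $s(k)$ be the sum of the digits of an integer $k\ge0$ in base $p$. We will use Legendre's formula and two elementary properties of $s$:
\begin{equation}\label{legendre}
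v(k!)=\frac{e\,(k-s(k))}{p-1},\qquad s(k+l)\le s(k)+s(l),
\end{equation}
\begin{equation}\label{digits}
s(k)\le(p-1)(1+\log_2 T)\qquad\text{if } 0\le k\le T \text{ and } T\ge1.
\end{equation}

\subsection{Two Classical Theorems on Valued Fields}

We need the following two results.

\begin{theorem}\label{cassels} (Cassels, see \cite{Cassels})
Every finitely generated field extension of $\mathbb{Q}$ can be embedded in $\mathbb{Q}_p$ for some prime $p$.
\end{theorem}

Restricting the $p$-adic valuation, we see that every finitely generated subfield of $\mathbb{R}$ has an admissible valuation.

\begin{theorem}\label{extension} (Extension of valuations, see \cite{EP})
A real-valued valuation of a field extends to a real-valued valuation of any finitely generated extension of that field.
\end{theorem}

\subsection{Balancing the Directions}

We now choose coordinates in which each direction has a preferred axis, and each axis is preferred by many directions. The planar case over $\mathbb{Q}$ is \cite[Lemma 4.1]{Alpers}. The change of lattice in the proof is the elementary modification familiar from semistable reduction \cite{Langton}. Put
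\begin{equation}\label{theta}
\theta_i=\frac{i\,(Q-1)}{d\,(Q^i-1)},\qquad i=1,\dots,d.
\end{equation}
Note that $\theta_i\le\theta_1=1/d$.

\begin{lemma}\label{balance} (Balancing Lemma)
Let $K$ have an admissible valuation, and let the directions of $U$ be $K$-rational. There are a basis of $K^d$ and a partition of $U$ into nonempty sets $U_1,\dots,U_d$, of sizes $a_1,\dots,a_d$, with the following properties.
\begin{enumerate}
\item[(i)] Each $u\in U_j$ is spanned by a vector whose coordinates in this basis satisfy
\begin{equation}\label{type}
z_j=1,\qquad v(z_i)\ge0\ \text{ for } i<j,\qquad v(z_i)\ge1\ \text{ for } i>j.
\end{equation}
\item[(ii)] $a_1\cdots a_d\ge d^{-d}\,Q^{-d(d-1)/2}\,b(U)$.
\item[(iii)] If $U$ is in general position, then $a_j\ge\theta_{d-j+1}\,m$ for every $j$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} By an $\mathcal{O}$-lattice we mean the $\mathcal{O}$-span $L$ of a basis of $K^d$. For $u\in U$ the module $L\cap u$ has a single generator, which is not in $\pi L$. Its image spans a line $\bar u$ in the $d$-dimensional vector space $L/\pi L$. For a basis $B$ of $U$ put $L_B=\sum_{u\in B}(L\cap u)$. This is a subgroup of finite index in $L$. Choose $L$ so that the positive integer
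\[
\Phi(L)=\prod_{B}\,[L:L_B]
\]
is as small as possible.

Let $W\subset L/\pi L$ be a subspace of dimension $k$, and let $L'\subset L$ be its preimage. Then $L'$ is an $\mathcal{O}$-lattice and $[L:L']=Q^{d-k}$. If $\bar u\subset W$, then $L'\cap u=L\cap u$. Otherwise $L'\cap u=\pi(L\cap u)$. Hence
\[
[L':L'_B]=[L:L_B]\;Q^{\,|\{u\in B:\ \bar u\not\subset W\}|-(d-k)}.
\]
Denote by $\rho_u$ the proportion of the bases of $U$ that contain $u$, so that $\sum_u\rho_u=d$. The inequality $\Phi(L')\ge\Phi(L)$ now reads
\begin{equation}\label{semistable}
\sum_{u:\ \bar u\not\subset W}\rho_u\ \ge\ d-\dim W.
\end{equation}

We build a complete flag in $L/\pi L$, starting from $W_0=0$. Given $W_{j-1}$, choose a $j$-dimensional subspace $W_j\supset W_{j-1}$ for which the set
\[
U_j=\{u\in U:\ \bar u\subset W_j,\ \ \bar u\not\subset W_{j-1}\}
\]
is as large as possible. By (\ref{semistable}) this set is not empty. The sets $U_j$ partition $U$. Choose a basis of $L$ whose first $j$ vectors reduce to a basis of $W_j$, for every $j$. For $u\in U_j$, the $j$-th coordinate of a generator of $L\cap u$ is a unit of $\mathcal{O}$, and all later coordinates lie in $\pi\mathcal{O}$. Dividing by that unit we get (i).

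In general position $\rho_u=d/m$ for all $u$. By (\ref{semistable}), at least $m(d-j+1)/d$ directions have $\bar u\not\subset W_{j-1}$. They are shared among the $(Q^{d-j+1}-1)/(Q-1)$ candidates for $W_j$. This proves (iii).

To prove (ii), put $y_j=\sum_{u\in U_j}\rho_u$. By (\ref{semistable}),
\begin{equation}\label{partial}
y_1+\dots+y_k\le k\quad (k<d),\qquad y_1+\dots+y_d=d.
\end{equation}
Besides $W_j$, there are $Q$ subspaces of dimension $j$ between $W_{j-1}$ and $W_{j+1}$. Each was a candidate for $W_j$, and together they contain $\bar u$ for all $u\in U_{j+1}$. Therefore
\begin{equation}\label{monotone}
a_{j+1}\le Q\,a_j.
\end{equation}
In the Appendix we deduce (ii) from (\ref{partial}) and (\ref{monotone}). $\hfill\blacksquare$

\subsection{Dominant Corner Theorem}

For multi-indices we use the usual notation $|\alpha|$, $\alpha!$, $\xi^\alpha$, $\partial^\alpha$. We write $\beta\le\alpha$ if $\beta_i\le\alpha_i$ for all $i$. The multi-indices $0\le\beta\le\alpha$ fill a box with corner $\alpha$. The next theorem produces a large box of independent derivatives.

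\begin{theorem}\label{corner} (Dominant Corner Theorem)
Let $U=U_1\cup\dots\cup U_d$ be as in Lemma \ref{balance}, with (\ref{type}) holding in the standard coordinates. Let $P$ be a nonzero real form of degree $q$ that vanishes on $u^\perp$ for every $u\in U$. Then there is a multi-index $\alpha$ with $|\alpha|=q$ such that
\begin{enumerate}
\item[(a)] the derivatives $\partial^\beta P$, $0\le\beta\le\alpha$, are linearly independent over $\mathbb{R}$;
\item[(b)] $\alpha_j\ge a_j-C_0\log(2a_j)$ for every $j$.
\end{enumerate}
The constant $C_0$ depends only on $d$ and $e$.
\end{theorem}

\noindent\textbf{Proof.} Write
\[
P(\xi)=\sum_{|\gamma|=q}c_\gamma\,\xi^\gamma,\qquad h_\gamma=\gamma!\,c_\gamma,
\]
and put $h_\gamma=0$ for $|\gamma|\ne q$. By Theorem \ref{extension} we can extend $v$ to the field $E\subset\mathbb{R}$ generated over $K$ by the coefficients of $P$. Introduce the weights
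\[
w=-\Big(\frac1d,\frac2d,\dots,\frac dd\Big),\qquad \omega(\gamma)=v(h_\gamma)+w\cdot\gamma.
\]
Let $\alpha$ be the lexicographically largest multi-index at which $\omega$ attains its minimum. Then $h_\alpha\ne0$ and $|\alpha|=q$.

\medskip
\emph{Proof of (a).} We have $\partial^\beta P=\sum_\gamma h_{\beta+\gamma}\,\xi^\gamma/\gamma!$. Linear independence is preserved under field extensions, so it is enough to prove it over $E$.

Suppose that $\sum_{\beta\le\alpha}\lambda_\beta\,\partial^\beta P=0$, where the $\lambda_\beta\in E$ are not all zero. Let $\beta_0$ be the lexicographically smallest multi-index that minimizes $v(\lambda_\beta)-w\cdot\beta$, and put $\gamma=\alpha-\beta_0$. Comparing the coefficients of $\xi^\gamma$ gives
\begin{equation}\label{relation}
\sum_{\beta\le\alpha}\lambda_\beta\,h_{\beta+\gamma}=0.
\end{equation}
The valuation of a term of this sum is
\[
\big(v(\lambda_\beta)-w\cdot\beta\big)+\omega(\beta+\gamma)-w\cdot\gamma.
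\]
Both of the first two summands are minimal, and finite, at $\beta=\beta_0$. If $\beta\ne\beta_0$ also minimizes the first summand, then $\beta$ is lexicographically larger than $\beta_0$. In that case $\beta+\gamma$ is lexicographically larger than $\alpha$, so $\omega(\beta+\gamma)>\omega(\alpha)$. Thus exactly one term of (\ref{relation}) has the least valuation, which is a contradiction.

\medskip
\emph{Proof of (b).} Fix $j$, and write $a=a_j$ and $k=\alpha_j$. We may assume that $k<a$. Denote by $\xi'$ the variables other than $\xi_j$. For $u\in U_j$, spanned by $z$ as in (\ref{type}), we have
\[
z\cdot\xi=\xi_j-\ell_u(\xi'),\qquad \ell_u(\xi')=-\sum_{i\ne j}z_i\,\xi_i.
\]
By (\ref{type}) and the choice of $w$,
\begin{equation}\label{gap}
v(z_i)+w_i\ge w_j+\frac1d\qquad\text{for all } i\ne j.
\end{equation}

The linear forms $z\cdot\xi$ are pairwise nonproportional and each of them divides $P$. Hence $P$ is divisible by
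\[
G=\prod_{u\in U_j}\big(\xi_j-\ell_u(\xi')\big),
\]
which is monic of degree $a$ in $\xi_j$. For $l\ge a$, let $R_l(\xi')$ be the coefficient of $\xi_j^k$ in the remainder of $\xi_j^l$ on division by $G$. It is a homogeneous polynomial of degree $l-k$ in the $\ell_u$, with integer coefficients. So we can write $R_l=\sum_\gamma r_{l,\gamma}\,\xi^\gamma$, where $\gamma_j=0$ and $|\gamma|=l-k$. It follows from (\ref{gap}) that
\begin{equation}\label{remainder}
v(r_{l,\gamma})+w\cdot\gamma\ge(l-k)\Big(w_j+\frac1d\Big).
\end{equation}

Write $P=\sum_l P_l(\xi')\,\xi_j^l$. The remainder of $P$ on division by $G$ is zero, so
\[
P_k=-\sum_{l\ge a}R_l\,P_l.
\]
Hence the nonzero number $c_\alpha$ is a sum of terms $-r_{l,\gamma}\,c_{\alpha^*}$. In each term
\[
t=l-k\ge a-k,\qquad |\gamma|=t,\qquad \alpha^*_j=k+t,\qquad \alpha^*_i=\alpha_i-\gamma_i\ge0\quad(i\ne j).
\]
At least one of these terms has valuation at most $v(c_\alpha)$. For that term, (\ref{remainder}) yields
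\begin{equation}\label{gain}
v(c_{\alpha^*})+w\cdot\alpha^*\le v(c_\alpha)+w\cdot\alpha-\frac td.
\end{equation}

It remains to compare the factorials. Since $|\alpha^*|=|\alpha|$, formulae (\ref{legendre}) and (\ref{digits}) give
\begin{align*}
v(\alpha^*!)-v(\alpha!)&=\frac{e}{p-1}\sum_{i}\big(s(\alpha_i)-s(\alpha^*_i)\big)\\
&\le\frac{e}{p-1}\Big(s(k)+\sum_{i\ne j}s(\gamma_i)\Big)\le e\,d\,\big(1+\log_2\max\{t,a\}\big).
\end{align*}
Adding this to (\ref{gain}) and using $\omega(\alpha^*)\ge\omega(\alpha)$, we obtain
\[
t\le e\,d^2\big(1+\log_2\max\{t,a\}\big).
\]
If $t\ge a$, this bounds $t$ in terms of $d$ and $e$. If $t<a$, it gives $t\le e\,d^2\log_2(2a)$. In both cases $a-k\le t\le C_0\log(2a)$. $\hfill\blacksquare$

\begin{remark}\label{rem-c0}
Since $\alpha_j\ge0$, part (b) implies that $\alpha_j+1\ge c_0\,a_j$, where $c_0>0$ depends only on $d$ and $e$. Indeed, $\alpha_j\ge a_j/2$ as soon as $a_j$ exceeds a constant.
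\end{remark}

\section{The Discrete X-Ray Transform}\label{sec-xray}

It is convenient to allow real weights. In this section $f:\mathbb{R}^d\to\mathbb{R}$ is a function with finite support.

\begin{definition}
The X-ray of $f$ in the direction $u$ assigns the number $\sum_{x\in\ell}f(x)$ to each line $\ell$ parallel to $u$.
\end{definition}

\begin{definition}
A switching function for $U$ is a nonzero $f$ whose X-rays vanish in all directions of $U$. We denote by $n_+(f)$ the number of points at which $f$ is positive.
\end{definition}

If two different $n$-point sets have the same X-rays, then the difference $f$ of their indicator functions is a switching function with $n_+(f)\le n$. So we look for lower bounds on $n_+(f)$.

\subsection{The First Moment Form}

Let $f$ be a switching function for $U$. For a polynomial $g$ put
\[
D(g)=\sum_x f(x)\,g(x).
\]
Polynomials separate points, so $D\ne0$. Let $q$ be the least degree of a polynomial with $D(g)\ne0$, and define the nonzero form
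\begin{equation}\label{momentform}
P(\xi)=\frac1{q!}\sum_x f(x)\,(x\cdot\xi)^q=\sum_{|\gamma|=q}D(x^\gamma)\,\frac{\xi^\gamma}{\gamma!}.
\end{equation}
If $\xi\in u^\perp$, then $(x\cdot\xi)^q$ is constant on the lines parallel to $u$. Hence $P$ vanishes on $u^\perp$ for every $u\in U$. In particular $q\ge m\ge d$.

The next lemma is a one-sided version of \cite[Lemma 3.1]{Alpers}. It rests on the usual device of testing a measure against the square of a polynomial.

\begin{lemma}\label{box} (Half Box Lemma)
Suppose that $|\alpha|=q$ and that the derivatives $\partial^\beta P$, $0\le\beta\le\alpha$, are linearly independent. Then
\begin{equation}\label{halfbox}
n_+(f)\ge\frac{q}{2(q+d)}\prod_{j=1}^d(\alpha_j+1).
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Let $V$ be the span of the monomials $x^\beta$ with $\beta\le\alpha$ and $|\beta|<q/2$. We claim that no nonzero $g\in V$ vanishes at all points where $f>0$.

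Suppose that $g$ does. Since $\deg g^2<q$,
\[
0=D(g^2)=\sum_{f(x)<0}f(x)\,g(x)^2.
\]
So $g$ vanishes on the whole support of $f$, and $D(x^\gamma g)=0$ for all $\gamma$. Let $g_k=\sum\lambda_\beta x^\beta$ be the homogeneous part of $g$ of top degree $k$. If $|\gamma|=q-k$, the other parts of $x^\gamma g$ have degree less than $q$. By (\ref{momentform}),
\[
0=D(x^\gamma g_k)=\partial^\gamma\Big(\sum\lambda_\beta\,\partial^\beta P\Big).
\]
The expression in brackets is a form of degree $q-k$, so it is zero. This contradicts the assumed independence. The claim is proved, and it implies that $n_+(f)\ge\dim V$.

The box $0\le\beta\le\alpha$ has $N=\prod(\alpha_j+1)$ elements. The map $\beta\mapsto\alpha-\beta$ exchanges those with $|\beta|<q/2$ and those with $|\beta|>q/2$. Some $\alpha_j$ is at least $q/d$, and a multi-index with $|\beta|=q/2$ is determined by its coordinates other than $\beta_j$. So there are at most $Nd/(q+d)$ such multi-indices. Hence $\dim V\ge\frac12N\big(1-\frac{d}{q+d}\big)$. $\hfill\blacksquare$

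\subsection{A Lower Bound for Arbitrary Directions}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $K$ be a finitely generated subfield of $\mathbb{R}$, for example $K=\mathbb{Q}$. There is a constant $c=c(d,K)>0$ such that every switching function $f$ for a spanning set $U$ of $K$-rational directions satisfies
\begin{equation}\label{mainineq}
n_+(f)\ge c\,b(U).
\end{equation}
\end{theorem}

\noindent\textbf{Proof.} By Theorem \ref{cassels} we can fix an admissible valuation on $K$. Apply to $f$ and $U$ the linear map that takes the basis from Lemma \ref{balance} to the standard basis. This changes neither $n_+(f)$ nor $b(U)$. The form (\ref{momentform}) then satisfies the hypotheses of Theorem \ref{corner}. Since $q\ge d$, Lemma \ref{box}, Remark \ref{rem-c0} and Lemma \ref{balance}(ii) give
\[
n_+(f)\ge\frac14\prod_{j=1}^d(\alpha_j+1)\ge\frac{c_0^d}{4}\,a_1\cdots a_d\ge\frac{c_0^d}{4\,d^d\,Q^{d(d-1)/2}}\;b(U).
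\]
$\hfill\blacksquare$

\begin{corollary}\label{half}
In the setting of Theorem \ref{main}, suppose that no hyperplane contains more than half of the $m$ directions. Then $n_+(f)\ge c'\,m^d$, where $c'=c'(d,K)>0$.
\end{corollary}

\noindent\textbf{Proof.} When an ordered basis is chosen one direction at a time, there are at least $m/2$ choices at each step. Hence $b(U)\ge(m/2)^d/d!$. $\hfill\blacksquare$

\subsection{Directions in General Position}

In general position the method gives an explicit leading constant. Recall the numbers $\theta_i$ from (\ref{theta}).

\begin{theorem}\label{explicit}
Let $K$ have an admissible valuation with a residue field of $Q$ elements. Every switching function for $m$ directions that are $K$-rational and in general position satisfies
\[
n_+(f)\ge\kappa(d,Q)\,m^d-O(m^{d-1}\log m),
\]
where
\[
\kappa(d,Q)=\frac12\,(1-\theta_2-\dots-\theta_d)\,\theta_2\cdots\theta_d.
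\]
The implied constant depends only on $d$ and the valuation.
\end{theorem}

\noindent\textbf{Proof.} Take $\alpha$ as in the proof of Theorem \ref{main}. We may assume that $m$ is so large that the numbers $b_i=\theta_i m-C_0\log(2m)$ are positive. The largest of them is $b_1$. By Lemma \ref{balance}(iii) and Theorem \ref{corner}(b),
\[
\alpha_{d-i+1}=b_i+t_i\qquad\text{with } t_i\ge0.
\]
Therefore
\[
\prod_j\alpha_j\ge b_1\cdots b_d\Big(1+\sum_i\frac{t_i}{b_i}\Big)\ge b_2\cdots b_d\Big(b_1+\sum_i t_i\Big).
\]
The last bracket equals $q-b_2-\dots-b_d$, and $q\ge m$. Inserting this in (\ref{halfbox}) and using $q/(q+d)\ge1-d/m$ finishes the proof. $\hfill\blacksquare$

\begin{remark}
For rational directions we can take $Q=2$. Then $\kappa(2,2)=1/9$, which is the constant of \cite{Alpers}. In space $\theta_2=2/9$ and $\theta_3=1/7$, so
\[
\kappa(3,2)=\frac{40}{3969}>\frac1{100}.
\]
\end{remark}

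\subsection{A Uniqueness Theorem}

The bound (\ref{mainineq}) involves only the positive part of $f$. So it gives uniqueness against competitors that need not be sets. The X-ray of a finite Borel measure in the direction $u$ is its image under the projection $\mathbb{R}^d\to\mathbb{R}^d/u$.

\begin{theorem}\label{unique}
Let $K$ and $c$ be as in Theorem \ref{main}, and let $U$ be a spanning set of $K$-rational directions. A positive measure supported on fewer than $c\,b(U)$ points of $\mathbb{R}^d$ is determined by its X-rays in the directions of $U$ among all finite positive Borel measures.
\end{theorem}

\noindent\textbf{Proof.} Let $\mu$ be the given measure, and let $\nu$ have the same X-rays. For each $u\in U$, the measure $\nu$ is carried by finitely many lines parallel to $u$. Using two different directions, we see that $\nu$ has finite support. If $\nu\ne\mu$, then $f(x)=\mu(\{x\})-\nu(\{x\})$ is a switching function with $n_+(f)\le|\supp\mu|$. This contradicts Theorem \ref{main}. $\hfill\blacksquare$

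\begin{corollary}
Every $n$-point subset of $\mathbb{R}^d$ is determined by its X-rays in any $m\ge C_d\,n^{1/d}$ rational directions in general position. For $d=3$ and large $n$ it is enough that $m\ge(100\,n)^{1/3}$.
\end{corollary}

\noindent\textbf{Proof.} The first statement is Theorem \ref{unique} with $b(U)=\binom md$. The second follows in the same way from Theorem \ref{explicit}. $\hfill\blacksquare$

\section{Quasicrystals and Piecewise Constant Images}\label{sec-quasi}

\subsection{Subsets of Finitely Generated Groups}

So far we have restricted the directions and left the points free. One can also do the opposite.

\begin{theorem}\label{groups}
Let $\Lambda$ be a finitely generated subgroup of $\mathbb{R}^d$. There is a constant $c=c(\Lambda)>0$ with the following property. If two different $n$-point subsets of a translate of $\Lambda$ have the same X-rays in a spanning set $U$ of real directions, then $n\ge c\,b(U)$.
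\end{theorem}

\noindent\textbf{Proof.} Let $K$ be the field generated by the coordinates of a finite set of generators of $\Lambda$. Let $f$ be the difference of the two indicator functions, and pick $x\in\supp f$. For each $u\in U$ the line $x+u$ contains a second point of $\supp f$. So $u$ is spanned by a vector of $\Lambda$ and is $K$-rational. Now apply Theorem \ref{main}. $\hfill\blacksquare$

\medskip
A Delone set $X$ has finite local complexity if $X-X$ has finitely many points in each ball. This class includes the model sets used to describe quasicrystals. Lagarias \cite{Lagarias} proved that for such a set the group generated by $X-X$ is finitely generated. Hence we get the following

\begin{corollary}
Let $X\subset\mathbb{R}^d$ be a Delone set of finite local complexity. Every $n$-point subset of $X$ is determined among the finite subsets of $X$ by its X-rays in any $m\ge C_X\,n^{1/d}$ directions in general position. In the plane, any $m\ge C_X\sqrt n$ distinct directions suffice.
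\end{corollary}

\begin{remark}
Let $\Lambda=\mathbb{Z}[\zeta]\subset\mathbb{C}=\mathbb{R}^2$, where $\zeta=\exp(2\pi\mathrm{i}/N)$. In the basis $1,\zeta$ the coordinates of $\Lambda$ lie in $K=\mathbb{Q}(\zeta+\zeta^{-1})$. For $N=8$ and $N=12$ a prime of $K$ above $2$ has $Q=2$, and for $N=5$ it has $Q=4$. By Theorem \ref{explicit}, each half of a switching component for $m$ directions has at least $(1/9-o(1))\,m^2$ points in the octagonal and dodecagonal cases. In the pentagonal case it has at least $(2/25-o(1))\,m^2$ points.
\end{remark}

\subsection{Step Functions}

A digital image may have a very large support and few corners. Fix a basis $\tau_1,\dots,\tau_d$ of $\mathbb{R}^d$, and let $\Gamma$ be the cone that it generates. A \emph{step function} is a finite real linear combination of indicator functions of parallelepipeds with edges parallel to the $\tau_i$. By inclusion and exclusion, a step function $\varphi$ can be written almost everywhere as a finite sum
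\begin{equation}\label{cones}
\varphi=\sum_x f_\varphi(x)\,\mathbf{1}_{x+\Gamma}.
\end{equation}
The coefficients are recovered by the cone differentiation formula of \cite{ALJ}. In the sense of distributions it reads
\begin{equation}\label{conediff}
\frac{\partial}{\partial\tau_1}\cdots\frac{\partial}{\partial\tau_d}\,\varphi=|\det(\tau_1,\dots,\tau_d)|\,\sum_x f_\varphi(x)\,\delta_x,
\end{equation}
as one sees by taking the $\tau_i$ as coordinate axes. We call the points of $\supp f_\varphi$ the \emph{corners} of $\varphi$.

\begin{theorem}
Let $K$, $c$ and $U$ be as in Theorem \ref{main}. Suppose that two step functions have fewer than $c\,b(U)$ corners in total, and that for each $u\in U$ they have equal integrals along almost all lines parallel to $u$. Then they coincide almost everywhere.
\end{theorem}

\noindent\textbf{Proof.} Let $\varphi$ be their difference. Its Fourier transform vanishes on $u^\perp$ for each $u\in U$. By (\ref{conediff}) the same is true for the measure $\sum f_\varphi(x)\,\delta_x$, so the X-rays of $f_\varphi$ vanish in the directions of $U$. Since $|\supp f_\varphi|<c\,b(U)$, Theorem \ref{main} gives $f_\varphi=0$. By (\ref{cones}), $\varphi=0$ almost everywhere. $\hfill\blacksquare$

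\section{Examples}\label{sec-ex}

\subsection{Small Switching Components in the Lattice}

We show that the exponent in Corollary \ref{half} cannot exceed $d+1$. The counting argument is of the kind used in \cite{AL}. We repeat it to check that the directions satisfy our hypothesis.

Let $m$ be large and put $H=\lceil(2m)^{1/d}\rceil$. The sum of the inverse squares of the primes is less than $1/2$. So at least half of the vectors in $\{1,\dots,H\}^d$ are primitive, and we can let $U$ consist of the directions of $m$ of them. A hyperplane contains at most $H^{d-1}\le m/2$ of these vectors.

For each $u\in U$, at most $dHN^{d-1}$ lines parallel to $u$ meet the grid $\{1,\dots,N\}^d$. Indeed, the first grid point of such a line has a coordinate not exceeding $H$. Thus the $2^{N^d}$ subsets of the grid produce at most $(N+1)^{mdHN^{d-1}}$ different sets of data. Two subsets have the same X-rays as soon as
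\[
N>m\,d\,H\log_2(N+1).
\]
This holds for some $N=O(m^{1+1/d}\log m)$, and the two subsets then have $O(m^{d+1}\log^d m)$ points.

\subsection{The Role of the Field}

The constant in Theorem \ref{main} must depend on $K$. Give alternating signs to the vertices of a regular $2r$-gon. This is a switching function for the $r$ directions of its edges. For $d=2k$, take the tensor product of $k$ copies placed in complementary planes. It is a switching function for a set $U$ of $kr$ directions, and
\[
n_+=\frac12(2r)^k,\qquad b(U)=\binom r2^k.
\]
So without an arithmetic restriction $n_+$ can be as small as a constant times $\sqrt{b(U)}$.

\section{Additional Remarks}\label{sec-remarks}

\begin{enumerate}
\item \textbf{The Elementary Bound.} Let $f$ be a switching function for arbitrary real directions. If $\xi\in u^\perp$, the function $x\cdot\xi$ cannot have a unique maximum point on $\supp f$, because that point would be alone on its line. So different cells of the arrangement $\{u^\perp\}_{u\in U}$ give different vertices of the convex hull of $\supp f$. In general position the number of cells has order $m^{d-1}$. Theorem \ref{main} gains a further factor $m$. We do not know whether this gain persists for all real directions in general position when $d\ge3$.

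\item \textbf{Nodal Hyperplanes.} Let $\varphi\not\equiv0$ be real analytic near the origin and satisfy a nontrivial homogeneous linear differential equation of order $k$ with constant real coefficients. Suppose that $\varphi$ vanishes on $m$ rational hyperplanes through the origin in general position. Then $m\le C_d\,k$. Indeed, the principal part of the equation annihilates the first nonzero Taylor form $P$ of $\varphi$, so the derivatives of $P$ of order $k$ are dependent. Theorem \ref{corner}(a) forces $k>\min_j\alpha_j$, and Remark \ref{rem-c0} and Lemma \ref{balance}(iii) complete the argument.

\item \textbf{The Remaining Gap.} For rational directions, no more than half of them in a hyperplane, the least size of a switching component lies between constant multiples of $m^d$ and $m^{d+1}\log^d m$. We have not closed this gap. A form of degree $q$ has only $O(q^d)$ independent derivatives, so the argument given here cannot exceed the order $m^d$ when $q$ is comparable to $m$.
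\end{enumerate}

\section{Summary}\label{sec-sum}

For directions defined over a fixed finitely generated field, we proved that the size of a switching component is at least a constant times the number of bases formed by the directions. In general position this gives the order $m^d$ in every dimension. It follows that $O(n^{1/d})$ such directions determine every $n$-point set, even among positive measures. The same number of directions suffices for finite subsets of quasicrystals and for step functions with $n$ corners. The proof combines the Balancing Lemma with the Dominant Corner Theorem.

\section{Appendix: Counting the Bases}

We deduce Lemma \ref{balance}(ii) from (\ref{partial}) and (\ref{monotone}). Bounding the number of bases by the entropy of the marginals is a standard device (see e.g.\ \cite{AOV}).

Choose one of the $d!\,b(U)$ ordered bases of $U$ uniformly at random. Each of its $d$ entries equals $u$ with probability $\rho_u/d$, and therefore lies in $U_j$ with probability $y_j/d$. Revealing first the index $j$ and then the element of $U_j$, we see that each entry has entropy at most
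\[
\log d+\sum_j\frac{y_j}{d}\,\log a_j.
\]
Entropy is subadditive, so
\begin{equation}\label{entropy}
d!\,b(U)\le d^d\prod_j a_j^{\,y_j}.
\end{equation}

By (\ref{monotone}) the numbers $M_j=a_jQ^{-j}$ do not increase with $j$. Summation by parts and (\ref{partial}) give
\[
\sum_j(y_j-1)\log M_j=\sum_{k<d}(y_1+\dots+y_k-k)\,(\log M_k-\log M_{k+1})\le0.
\]
Moreover,
\[
\sum_j j\,(y_j-1)\le d^2-\frac{d(d+1)}2=\frac{d(d-1)}2.
\]
Hence $\prod_j a_j^{\,y_j-1}\le Q^{d(d-1)/2}$. Together with (\ref{entropy}) this yields
\[
b(U)\le d^d\,Q^{d(d-1)/2}\,a_1\cdots a_d.
\]
$\hfill\blacksquare$

\begin{thebibliography}{99}

\bibitem{Alpers} A. Alpers. A quadratic lower bound for lattice sets not determined by their X-rays. arXiv:2612.15212, 2026.

\bibitem{AL} A. Alpers and D. G. Larman. The smallest sets of points not determined by their X-rays. \emph{Bull. London Math. Soc.}, 47:171--176, 2015.

\bibitem{AT} A. Alpers and R. Tijdeman. The two-dimensional Prouhet--Tarry--Escott problem. \emph{J. Number Theory}, 123:403--412, 2007.

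\bibitem{ALJ} G. Ambartsoumian and M. J. Latifi Jebelli. The V-line transform with some generalizations and cone differentiation. arXiv:1612.05113.

\bibitem{AOV} N. Anari, S. Oveis Gharan, and C. Vinzant. Log-concave polynomials, I: Entropy and a deterministic approximation algorithm for counting bases of matroids. \emph{Duke Math. J.}, 170:3459--3504, 2021.

\bibitem{Baake} M. Baake, P. Gritzmann, C. Huck, B. Langfeld, and K. Lord. Discrete tomography of planar model sets. \emph{Acta Cryst. A}, 62:419--433, 2006.

\bibitem{BL} G. Bianchi and M. Longinetti. Reconstructing plane sets from projections. \emph{Discrete Comput. Geom.}, 5:223--242, 1990.

\bibitem{Cassels} J. W. S. Cassels. An embedding theorem for fields. \emph{Bull. Austral. Math. Soc.}, 14:193--198, 1976.

\bibitem{EP} A. J. Engler and A. Prestel. \emph{Valued Fields}. Springer, 2005.

\bibitem{Gardner} R. J. Gardner. \emph{Geometric Tomography}. Cambridge University Press, second edition, 2006.

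\bibitem{GG} R. J. Gardner and P. Gritzmann. Discrete tomography: determination of finite sets by X-rays. \emph{Trans. Amer. Math. Soc.}, 349:2271--2295, 1997.

\bibitem{Heppes} A. Heppes. On the determination of probability distributions of more dimensions by their projections. \emph{Acta Math. Acad. Sci. Hungar.}, 7:403--410, 1956.

\bibitem{Lagarias} J. C. Lagarias. Geometric models for quasicrystals I. Delone sets of finite type. \emph{Discrete Comput. Geom.}, 21:161--191, 1999.

\bibitem{Langton} S. G. Langton. Valuative criteria for families of vector bundles on algebraic varieties. \emph{Ann. of Math.}, 101:88--110, 1975.

\bibitem{MPS} J. Matou\v{s}ek, A. P\v{r}\'{\i}v\v{e}tiv\'y, and P. \v{S}kovro\v{n}. How many points can be reconstructed from $k$ projections? \emph{SIAM J. Discrete Math.}, 22:1605--1623, 2008.

\bibitem{Renyi} A. R\'enyi. On projections of probability distributions. \emph{Acta Math. Acad. Sci. Hungar.}, 3:131--142, 1952.

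\end{thebibliography}

\end{document}
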